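\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ii}{\mathrm{i}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\begin{document}

\title[A direct proof of rigidity for vortex sheets]{Stationary and uniformly-rotating vortex sheets:\\ A direct proof of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of G\'omez-Serrano, Park, Shi and Yao: if a positive vortex sheet on finitely many disjoint curves is stationary, or rotates with negative angular velocity, then it consists of concentric circles, each of constant strength. The original proof thickens the sheet and estimates the solution of an elliptic problem in the resulting layer. We instead integrate the Birkhoff--Rott equation against one explicit vector field on the sheet and apply the isoperimetric inequality.
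\end{abstract}

\maketitle

\section{Introduction}

Consider a solution of the 2D incompressible Euler equations
\[
v_t+v\cdot\nabla v=-\nabla p,\qquad \nabla\cdot v=0,
\]
whose vorticity $\omega$ is a measure on a finite union $\Gamma$ of curves $\Gamma_i$. Such a solution is called a vortex sheet. If $z_i(\alpha,t)$ parametrizes $\Gamma_i$, we write $d\omega=\varpi_i\,d\alpha=\gamma\,d\sigma$ on $\Gamma_i$, where $d\sigma$ is arclength, and we call $\gamma=\varpi_i/|\partial_\alpha z_i|$ the strength. The sheet is transported by the Birkhoff--Rott integral
\begin{equation}\label{def_BR}
BR(x):=PV\!\int_\Gamma K(x-y)\,d\omega(y),\qquad K(x):=\frac{x^\perp}{2\pi|x|^2};
\end{equation}
see \cite[Chapter 9]{MB}. In a frame turning about the origin with angular velocity $\Omega$ (counter-clockwise if $\Omega>0$), the equations of motion are
\begin{equation}\label{motion}
\partial_t z_i=BR(z_i)-\Omega z_i^\perp+c_i\,\partial_\alpha z_i,\qquad
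\partial_t\varpi_i=\partial_\alpha(c_i\varpi_i),
\end{equation}
where the functions $c_i$ only affect the parametrization. Following \cite{GPSY}, we call $\omega=\omega_0$ a \emph{uniformly-rotating vortex sheet} with angular velocity $\Omega$ if both right hand sides in \eqref{motion} vanish for every $i$, for some choice of the $c_i(\alpha)$. When $\Omega=0$ we call it \emph{stationary}.

Circles of constant strength centered at the origin meet this definition for every $\Omega$, which raises the following question.

\begin{question}
For which $\Omega$ are concentric circles the only examples with positive strength?
\end{question}

For vortex patches and regular vorticities, questions of this kind are studied by G\'omez-Serrano--Park--Shi--Yao \cite{GPSY-Duke}, Fan--Wang--Zhan \cite{FWZ} and Fan--Wang--Xie--Zhan \cite{FWXZ}. For sheets, G\'omez-Serrano--Park--Shi--Yao obtained the next result \cite[Theorem 1.1]{GPSY}. Our goal is to give a short and elementary proof of it.

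\begin{theorem}\label{thmA}
Let $\omega_0$ be a stationary or uniformly-rotating vortex sheet with angular velocity $\Omega\le0$. Suppose that it has positive strength and is carried by finitely many disjoint closed or open curves, in the sense of \textbf{\textup{(H1)}}--\textbf{\textup{(H3)}} in Section~\ref{sec2}. Then these curves are concentric circles, and the strength is constant on each of them. If $\Omega<0$, their common center is the origin.
\end{theorem}

\subsection{Background on the dynamical problem}
The initial value problem for vortex sheets is locally solvable for analytic data, by Sulem--Sulem--Bardos--Frisch \cite{SSBF}, but is ill-posed in Sobolev spaces, see Caflisch--Orellana \cite{CO}. For vorticity of one sign, Delort \cite{Delort} constructed global weak solutions of the Euler equations, but his theorem does not say that the vorticity stays on curves. Relative equilibria are examples where it does so for all time.

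\subsection{Known rotating solutions}
The restriction $\Omega\le 0$ cannot be removed. For each $\Omega>0$, the segment $[-a,a]\times\{0\}$ with strength
\begin{equation}\label{segment}
\gamma=2\Omega\sqrt{a^2-x_1^2}
\end{equation}
rotates with angular velocity $\Omega$ \cite{Batchelor}. Protas--Sakajo \cite{PS} found rotating configurations of several segments. Non-circular closed sheets were obtained by bifurcation from the circle in \cite{GPSY-flex}, and near rotating systems of point vortices by Cao--Qin--Zou \cite{CQZ} and Cuba \cite{Cuba}.

\subsection{Structure of the proof}
On each closed curve we subtract from $x^\perp$ the multiple of $\bs/\gamma$ that cancels its circulation, where $\bs$ is the unit tangent. On open curves we leave $x^\perp$ unchanged. For the resulting field $\bu$ we show that
\[
\Omega\int_\Gamma|\bu|^2\,d\omega_0=\int_\Gamma\bu\cdot BR\,d\omega_0\ \ge\ 0 .
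\]
The equality comes from the equation of the sheet. The inequality holds for every positive sheet, and it is strict unless the sheet consists of nested circles of constant strength. For $\Omega\le0$ it then only remains to locate the centers.

The closest work is \cite{GPSY}, which contains the only earlier proof that we know of. There the sheet is replaced by a vortex patch of width of order $\epsilon$, and the test field is built from a Poisson problem in this patch, as in \cite{GPSY-Duke}. That route needs asymptotics for the velocity inside the layer, barrier estimates for the Poisson problem, and a rearrangement inequality of Talenti type. We need none of these and we invoke no result of \cite{GPSY}, but we owe several ideas to it. Computing one integral in two ways is its strategy. Our field $\bu$, turned by a right angle, appears as a leading-order term in the proof of its Proposition 5.1. The symmetrization, the use of the Cauchy--Schwarz and isoperimetric inequalities, and the count of nested pairs all occur in the proof of its Proposition 5.2.\footnote{Numbers refer to the arXiv version of \cite{GPSY}.}

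What we add is that the whole computation can be done exactly on the sheet. The circulation formula of Lemma~\ref{lem_circ} takes the place of the elliptic problem, and an orthogonality relation turns the rotation term into a square. We also locate all the centers in one step, by comparing poles.

The two identities in Section~\ref{sec3} are classical in nature: one is the analogue of the virial relation for point vortices \cite{Aref}, and the other rests on Gauss's integral for the double layer potential \cite[Chapter 3]{Folland}. Proving planar symmetry from a virial (Pohozaev) identity and the isoperimetric inequality goes back to Lions \cite{Lions}. This method is used for $C^1$ vorticities in \cite{FWXZ}, and for a hollow vortex with surface tension by Niebel \cite[Section 2]{Niebel}.

\subsection{Organization of the paper}
Section~\ref{sec2} contains the hypotheses and the equation of a steady sheet. We compute two integrals of $BR$ in Section~\ref{sec3}, define $\bu$ in Section~\ref{sec4}, and prove Theorem~\ref{thmA} in Section~\ref{sec5}.

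\subsection{Notations}
We set $(x_1,x_2)^\perp:=(-x_2,x_1)$. The area of $U\subset\R^2$ is $|U|$, and $B_r(y)$ is the open disk of radius $r$ about $y$. From now on $BR$ denotes \eqref{def_BR} with $\omega=\omega_0$.

\section{The equation of a stationary/rotating sheet}\label{sec2}

We assume throughout that $d\omega_0=\gamma\,d\sigma$ on $\Gamma$, where:

\smallskip
\textbf{(H1)} $\Gamma$ is the disjoint union of simple closed curves $\Gamma_1,\dots,\Gamma_n$ and simple open curves $\Gamma_{n+1},\dots,\Gamma_{n+m}$ with two endpoints each, where $n,m\geq 0$ and $n+m\ge1$. Each curve has finite length and is of class $C^2$, up to its endpoints if it has any.

\textbf{(H2)} $\gamma\in C^b(\Gamma)$ for some $b\in(0,1)$.

\textbf{(H3)} $\gamma$ vanishes at the endpoints of the open curves and is positive everywhere else on $\Gamma$.
\smallskip

These conditions follow from those of the same names in \cite{GPSY}, which ask for more regularity. We write
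\[
M_i:=\omega_0(\Gamma_i)>0,\qquad M:=\sum_{i=1}^{n+m}M_i .
\]
Let $\bs$ be the unit tangent of $\Gamma$, oriented counter-clockwise on the closed curves. For $i\le n$, let $U_i$ be the bounded open set enclosed by $\Gamma_i$.

We first record a standard fact about the principal value. Let $d(x,y)$ be the distance along $\Gamma$, with $d=\infty$ between different curves, and set
\[
BR^\delta(x):=\int_{d(x,y)>\delta}K(x-y)\,d\omega_0(y)\qquad\text{for }x\in\Gamma,\ \delta>0.
\]

\begin{lemma}\label{lem_pv}
The functions $BR^\delta$ are bounded on $\Gamma$ uniformly in $\delta$, and $BR=\lim_{\delta\to0}BR^\delta$ exists at every point of $\Gamma$. Moreover, $K(x-y)\cdot\bs(x)$ is bounded for $x\neq y$ in $\Gamma$.
\end{lemma}

\begin{proof}
Different curves are a positive distance apart, so it suffices to treat one curve, with length $L$ and arclength parametrization $z$. Write $x=z(\alpha)$ and $y=z(\alpha-h)$ with $|h|\le \ell$, where $\ell=L/2$ for a closed curve and $\ell=L$ for an open one. By \textbf{(H1)}, we have $x-y=h\,\bs(x)+O(h^2)$ and $|x-y|\ge c|h|$ for some $c>0$. Since $|K(p)-K(q)|=\frac{|p-q|}{2\pi|p||q|}$, it follows that
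\[
K(x-y)=\frac{\bs(x)^\perp}{2\pi h}+O(1),
\]
uniformly in $x$ and $y$. This gives the last assertion. The $O(1)$ term is absolutely integrable, and the other term contributes
\[
\frac{\bs(x)^\perp}{2\pi}\int_\delta^\ell\frac{g(\alpha-h)-g(\alpha+h)}{h}\,dh
\]
to $BR^\delta(x)$ for $\delta<\ell$. Here $g$ is $\gamma\circ z$, extended periodically for a closed curve and by zero for an open one. By \textbf{(H2)}--\textbf{(H3)} we have $g\in C^b(\R)$, so the integrand is $O(h^{b-1})$, which is integrable.
\end{proof}

The next lemma is the steady equation of \cite[Lemma 2.1]{GPSY}, which we derive from the definition.

\begin{lemma}\label{lem_eq}
If $\omega_0$ is stationary/uniformly-rotating with angular velocity $\Omega\in\R$, then there are constants $C_1,\dots,C_n$ such that, away from the endpoints,
\begin{equation}\label{steady}
BR-\Omega x^\perp=\begin{cases}C_i\,\bs/\gamma&\text{on }\Gamma_i,\ i\le n,\\ 0&\text{on }\Gamma_i,\ i>n.\end{cases}
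\end{equation}
\end{lemma}

\begin{proof}
Both right hand sides in \eqref{motion} vanish. The second shows that $C_i:=-c_i\varpi_i$ is constant for each $i\le n+m$. The first then gives $BR-\Omega x^\perp=-c_i|\partial_\alpha z_i|\,\bs=C_i\,\bs/\gamma$ on $\Gamma_i$. On an open curve, $|C_i|=\gamma\,|BR-\Omega x^\perp|$ tends to zero at the endpoints, because $BR$ is bounded. Hence $C_i=0$ for $i>n$.
\end{proof}

\section{Two identities for the Birkhoff--Rott integral}\label{sec3}

The identities of this section hold for any $\omega_0$ satisfying \textbf{(H1)}--\textbf{(H3)}, steady or not.

\begin{lemma}\label{lem_virial}
We have $\displaystyle\int_\Gamma BR\cdot x^\perp\,d\omega_0=\frac{M^2}{4\pi}$.
\end{lemma}

\begin{proof}
The kernel $K$ is odd and $d$ is symmetric, so swapping $x$ and $y$ gives
\[
\int_\Gamma BR^\delta\cdot x^\perp\,d\omega_0=\frac12\iint_{d(x,y)>\delta}K(x-y)\cdot(x-y)^\perp\,d\omega_0(x)\,d\omega_0(y).
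\]
The integrand on the right equals $\frac1{2\pi}$. Now let $\delta\to0$, using Lemma~\ref{lem_pv} and dominated convergence on the left, and the fact that $\omega_0$ has no atoms on the right.
\end{proof}

\begin{lemma}\label{lem_circ}
For $i\le n$ we have $\displaystyle\int_{\Gamma_i}BR\cdot\bs\,d\sigma=\frac{M_i}{2}+\omega_0(U_i)$.
\end{lemma}

\begin{proof}
The kernel $K(x-y)\cdot\bs(x)$ is bounded by Lemma~\ref{lem_pv}. By Fubini's theorem the left hand side therefore equals $\int_\Gamma w\,d\omega_0$, where
\[
w(y):=\int_{\Gamma_i}K(x-y)\cdot\bs(x)\,d\sigma(x).
\]
Since $K(x-y)=\frac1{2\pi}\nabla_x\arg(x-y)$, for $y\notin\Gamma_i$ this is the winding number of $\Gamma_i$ about $y$. Thus $w=1$ in $U_i$ and $w=0$ outside $\overline{U_i}$. For $y\in\Gamma_i$, Green's theorem in $U_i\setminus\overline{B_r(y)}$ shows that the integral over $\Gamma_i\setminus B_r(y)$ is the fraction of the circle $\partial B_r(y)$ that lies in $U_i$. Letting $r\to0$ gives $w=\frac12$ on $\Gamma_i$.
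\end{proof}

\section{Constructing a circulation-free test field}\label{sec4}

Define $\bu:\Gamma\to\R^2$ by
\begin{equation}\label{def_u}
\bu:=\begin{cases}x^\perp-\beta_i\,\bs/\gamma&\text{on }\Gamma_i,\ i\le n,\\ x^\perp&\text{on }\Gamma_i,\ i>n,\end{cases}
\qquad\text{where}\quad\beta_i:=\frac{2|U_i|}{\int_{\Gamma_i}\gamma^{-1}\,d\sigma}.
\end{equation}
Green's theorem gives $\int_{\Gamma_i}x^\perp\cdot\bs\,d\sigma=2|U_i|$, so this choice of $\beta_i$ means that
\begin{equation}\label{u_circ}
\int_{\Gamma_i}\bu\cdot\bs\,d\sigma=0\qquad\text{for }i\le n.
\end{equation}
To bound $\beta_i$ we use the classical isoperimetric inequality \cite{Osserman}: a simple closed $C^1$ curve of length $L$ that encloses a set $U$ satisfies $4\pi|U|\le L^2$, with equality only for a circle.

\begin{lemma}\label{lem_beta}
For $i\le n$ we have $\beta_i\le\frac{M_i}{2\pi}$. If equality holds, then $\Gamma_i$ is a circle and $\gamma$ is constant on it.
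\end{lemma}

\begin{proof}
The isoperimetric and Cauchy--Schwarz inequalities give
\[
4\pi|U_i|\le\Big(\int_{\Gamma_i}d\sigma\Big)^2\le\int_{\Gamma_i}\gamma\,d\sigma\int_{\Gamma_i}\gamma^{-1}\,d\sigma=M_i\,\frac{2|U_i|}{\beta_i}.
\]
The first inequality is strict unless $\Gamma_i$ is a circle, and the second unless $\gamma$ is constant on $\Gamma_i$.
\end{proof}

\section{Proof of the rigidity theorem}\label{sec5}

We evaluate
\[
I:=\int_\Gamma\bu\cdot BR\,d\omega_0
\]
first from the steady equation, and then from the identities of Section~\ref{sec3}.

\begin{proposition}\label{prop1}
If $\omega_0$ is stationary/uniformly-rotating with angular velocity $\Omega\in\R$, then $I=\Omega\int_\Gamma|\bu|^2\,d\omega_0$.
\end{proposition}

\begin{proof}
By \eqref{steady} and \eqref{def_u}, the field $BR-\Omega\bu$ vanishes on the open curves and equals $(C_i+\Omega\beta_i)\,\bs/\gamma$ on $\Gamma_i$ for $i\le n$. Since $d\omega_0=\gamma\,d\sigma$, \eqref{u_circ} yields
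\[
\int_\Gamma\bu\cdot(BR-\Omega\bu)\,d\omega_0=\sum_{i=1}^n(C_i+\Omega\beta_i)\int_{\Gamma_i}\bu\cdot\bs\,d\sigma=0.\qedhere
\]
\end{proof}

We call two of the curves \emph{nested} if one of them is closed and encloses the other.

\begin{proposition}\label{prop2}
For any $\omega_0$ satisfying \textbf{\textup{(H1)}}--\textbf{\textup{(H3)}} we have $I\ge0$. If $I=0$, then $\Gamma$ is a union of pairwise nested circles, and $\gamma$ is constant on each of them.
\end{proposition}

\begin{proof}
Using Lemmas~\ref{lem_virial} and \ref{lem_circ}, and then Lemma~\ref{lem_beta}, we obtain
\begin{equation}\label{I_formula}
4\pi I=M^2-\sum_{i=1}^n2\pi\beta_i\big(M_i+2\omega_0(U_i)\big)
\ \ge\ M^2-\sum_{i=1}^nM_i^2-2\sum_{i=1}^nM_i\,\omega_0(U_i).
\end{equation}
The curves are disjoint and connected, so $\omega_0(U_i)$ is the sum of those $M_j$ for which $\Gamma_j\subset U_i$. Two curves cannot each enclose the other. Hence the last sum in \eqref{I_formula} consists of one term $M_iM_j$ for each nested pair, and expanding $M^2$ gives
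\[
4\pi I\ \ge\ \sum_{i>n}M_i^2+2\sum_{\substack{i<j\\ \Gamma_i,\Gamma_j\text{ not nested}}}M_iM_j\ \ge\ 0 .
\]
If $I=0$, both of these sums are empty, so all the curves are closed and any two are nested. Equality must also hold in \eqref{I_formula}, and therefore in Lemma~\ref{lem_beta} for every $i$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thmA}}}]
Since $\Omega\le0$, Propositions~\ref{prop1} and \ref{prop2} give
\[
0\le I=\Omega\int_\Gamma|\bu|^2\,d\omega_0\le0 .
\]
So $I=0$, and $\Gamma$ consists of pairwise nested circles $\Gamma_1,\dots,\Gamma_n$, each of constant strength. Let $a_1,\dots,a_n$ be their centers.

If $\Omega<0$, we also get $\bu\equiv0$. Then $x^\perp$ is parallel to $\bs$, that is, $x\cdot\bs=0$ on $\Gamma$. Thus $|x|$ is constant on each circle, and every $a_i$ is the origin.

If $\Omega=0$, relabel the circles so that $\Gamma_n$ is the largest; it encloses all the others. Identify $\R^2$ with $\mathbb{C}$, so that $\overline{K(x)}=1/(2\pi\ii x)$. For $x\in\Gamma_n$ we have
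\[
2\pi\ii\,\overline{BR(x)}=PV\!\int_\Gamma\frac{d\omega_0(y)}{x-y}=\sum_{j<n}\frac{M_j}{x-a_j}+\frac{M_n}{2(x-a_n)}.
\]
The terms with $j<n$ come from the mean value property. For the last term, put $y-a_n=(x-a_n)e^{\ii\theta}$ and use $(1-e^{\ii\theta})^{-1}=\frac12+\frac{\ii}{2}\cot\frac\theta2$, whose odd part cancels. On the other hand, $\gamma$ is constant on $\Gamma_n$, so by \eqref{steady} the function $\overline{BR}$ is a constant multiple of $\overline{\bs}$ there, and hence of $1/(x-a_n)$. Consequently, for some constant $c$,
\[
\sum_{j<n}\frac{M_j}{x-a_j}=\frac{c}{x-a_n}\qquad\text{for all }x\in\Gamma_n.
\]
Rational functions that agree on a circle are identical. The left side has a pole at each $a_j$ with $j<n$, because all the $M_j$ are positive, while the right side can only have a pole at $a_n$. We conclude that $a_j=a_n$ for all $j$.
\end{proof}

\begin{remark}
Propositions~\ref{prop1} and \ref{prop2} also apply when $\Omega>0$. Unless $\bu\equiv0$, the first of them and the equality in \eqref{I_formula} express $\Omega$ in terms of $\Gamma$ and $\gamma$, with no singular integral. If all the curves are open, the relation reads $4\pi\Omega\int_\Gamma|x|^2\,d\omega_0=M^2$. This agrees with the segment \eqref{segment}, for which $M=\pi\Omega a^2$ and $\int_\Gamma|x|^2\,d\omega_0=\pi\Omega a^4/4$.
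\end{remark}

\end{document}
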